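\documentclass[a4paper,reqno]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\chiv}{\chi_{v}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\St}{St}

\title{Homomorphisms between $q$-Kneser Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when there is a homomorphism $qK_{n:r}\to q'K_{n':r'}$ between two $q$-Kneser graphs, for arbitrary prime powers $q,q'$ and arbitrary $r,r'$, provided that $n>2r$ and that $n$ exceeds an absolute constant. If $\F_{q'}$ is a subfield of $\F_q$, then a homomorphism exists exactly when the vector chromatic numbers allow it. Otherwise one exists exactly when the target has a clique of size $[n-r+1]_q$, that is, when there is a homomorphism that factors through a complete graph. The proof uses stability theorems for intersecting families and for blocking sets, and it recovers an embedding of fields from a homomorphism by means of additive combinatorics. We also show, for all $n>2r\ge4$, that every homomorphism from $qK_{n:r}$ to a $q'$-Kneser graph with the same vector chromatic number is a field reduction, up to a collineation. This answers a question of Godsil, Roberson, Rooney, \v{S}\'amal and Varvitsiotis.
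\end{abstract}

\section{Introduction}

Given graphs $G$ and $G'$, we write $G\to G'$ if there is a \emph{homomorphism} from $G$ to $G'$, meaning a map between their vertex sets that takes edges to edges. Even for very familiar families of graphs it can be hard to say which members map to which. The classical example is the family of Kneser graphs $K_{n:r}$, in which the vertices are the $r$-subsets of an $n$-set and adjacency is disjointness. Stahl~\cite{Stahl} conjectured an answer for this family in 1976. His conjecture contains the Kneser--Lov\'asz theorem~\cite{Lov} as a special case and is still open; see~\cite{HX} for an account of it.

This paper concerns the corresponding problem for vector spaces. The \emph{$q$-Kneser graph} $qK_{n:r}$ has the $r$-dimensional subspaces of $\F_q^n$ as vertices, and two of them are adjacent when they are \emph{skew}, i.e., meet only in $0$. Its cliques are known as \emph{partial spreads}. The problem now has a feature with no counterpart for sets, since the two graphs may be defined over different fields.

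Chowdhury, Godsil and Royle~\cite{CGR} described the basic homomorphisms between these graphs. One of them is \emph{field reduction}, $q^mK_{n:r}\to qK_{mn:mr}$. They also found the chromatic number for $r=2$. Blokhuis et al.~\cite{BBC} showed that $\chi(qK_{n:r})=[n-r+1]_q$ when $q\ge3$ and $n\ge 2r+1$, and when $q=2$ and $n\ge2r+2$. Here $[k]_q=(q^k-1)/(q-1)$.

A necessary condition for $G\to G'$ comes from the \emph{vector chromatic number} $\chiv$ of~\cite{KMS}. This is the least $t\ge 2$ for which the vertices can be represented by unit vectors, with inner product at most $-1/(t-1)$ on every edge. If $G\to G'$, then $\chiv(G)\le\chiv(G')$. Godsil, Roberson, Rooney, \v{S}\'amal and Varvitsiotis~\cite{GRRSV} used the uniqueness of optimal vector colorings to study the case of equality. For $q$-Kneser graphs they obtained a divisibility condition, and they left open whether field reductions are the only homomorphisms in this case. We answer their question, and then remove the assumption that the vector chromatic numbers are equal.

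\subsection{Summary of results and paper organization}

Let $G=qK_{n:r}$ and $G'=q'K_{n':r'}$, where $n>2r$ and $n'\ge2r'$. (For $n'<2r'$ the graph $G'$ has no edges.) Our main result, Theorem~\ref{thm:main}, gives an absolute constant $n_0$ such that for $n\ge n_0$,
\[
G\to G'\quad\Longleftrightarrow\quad
\begin{cases}
\chiv(G)\le\chiv(G'), & \text{if $q$ is a power of $q'$},\\[2pt]
[n-r+1]_q\le\omega(G'), & \text{otherwise},
\end{cases}
\]
where $\omega$ denotes the clique number. So in the first case the obvious necessary condition is sufficient, and in the second the obvious sufficient condition is necessary.

\paragraph{Subfields and field reduction.}
The first case holds without any bound on $n$, and it follows quickly from known constructions (Section~\ref{sec:subfield}). In Section~\ref{sec:equal} we describe all homomorphisms $G\to G'$ with $\chiv(G)=\chiv(G')$ and $r\ge2$, again for every $n>2r$.

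\paragraph{Stability.}
The second case is the substance of the paper, and Section~\ref{sec:stab} provides two tools for it. One says that every intersecting family of subspaces is almost contained in a star. The other says that a set of about $[n-r+1]_q$ points which meets almost all $r$-dimensional subspaces is close to a subspace. Both are uniform in $q$ and $r$.

\paragraph{Arbitrary pairs of fields.}
In Section~\ref{sec:main} we use the first tool to turn a homomorphism $\varphi$ into a map $\pi$ from the points of $\F_{q'}^{n'}$ to the points of $\F_q^n$. If $\pi$ is nearly constant on most of the subspaces $\varphi(U)$, we construct a partial spread of size $[n-r+1]_q$. If not, then $\pi$ takes many lines injectively into lines, and we deduce that $\F_{q'}$ embeds in $\F_q$. For fields of the same characteristic the result becomes a list of numerical conditions (Corollary~\ref{cor:samechar}).

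\paragraph{Scope.}
We have not computed $n_0$. When $q$ is not a power of $q'$, our proof of the main theorem does not cover $n<n_0$ or $n=2r$. We make no claim about Stahl's conjecture itself.

\section{Preliminaries}

\subsection{Basic definitions and notation}

A subspace of dimension $i$ is called an \emph{$i$-space}. \emph{Points} are $1$-spaces and \emph{lines} are $2$-spaces. When comparing a subspace with a set of points, we identify it with the set of points it contains. We keep the following notation for the whole paper:
\begin{align*}
G&=qK_{n:r}, & V&=\F_q^n, & Q&=q^{n-r}, & c&=n-r,\\
G'&=q'K_{n':r'}, & V'&=\F_{q'}^{n'}, & Q'&=q'^{\,n'-r'}, & h&=[c+1]_q .
\end{align*}
We always assume $n\ge2r\ge2$ and $n'\ge2r'\ge2$. By \cite[Appendix A]{GRRSV},
\begin{equation}\label{eq:chiv}
\chiv(G)=\frac{[n]_q}{[r]_q}=Q+\frac{Q-1}{q^r-1}.
\end{equation}
(The eigenvalue computation given there also applies when $n=2r$.) Since $h=Q+(Q-1)/(q-1)$, we get
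\begin{equation}\label{eq:window}
Q<\chiv(G)\le h<2Q,\qquad\text{and likewise}\qquad Q'<\chiv(G')<2Q'.
\end{equation}

Let $\mu$ be the uniform probability measure on the $r$-spaces of $V$. The \emph{star} $\St(P)$ of a point $P$ consists of the $r$-spaces containing $P$, and it has measure $1/\chiv(G)$. A random $r$-space contains a given $i$-space with probability at most $Q^{-i}$. Two families of subspaces are \emph{cross-intersecting} if no member of one is skew to a member of the other. A family is \emph{intersecting} if it is cross-intersecting with itself.

We use two consequences of the inequality $\prod_{i\ge1}(1-q^{-i})>1/4$. A random linear map $V\to\F_q^c$ is surjective with probability more than $1/4$. Also, the complements of a given subspace make up more than $1/4$ of all subspaces of their dimension.

\subsection{Standard homomorphisms and cliques}

The following constructions are well known; see~\cite{CGR}.

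\begin{lemma}\label{lem:standard}
There are homomorphisms
\begin{itemize}
\item[$(i)$] $qK_{n:r}\to qK_{n-1:r-1}$, if $r\ge2$;
\item[$(ii)$] $q^mK_{n:r}\to qK_{mn:mr}$, for every $m\ge1$;
\item[$(iii)$] $qK_{n:r}\to K_h$.
\end{itemize}
\end{lemma}

\begin{proof}
For $(i)$, send $U$ to an $(r-1)$-space in its intersection with a fixed hyperplane. For $(ii)$, restrict scalars. For $(iii)$, send $U$ to a point in its intersection with a fixed $(c+1)$-space.
\end{proof}

Write $n'=ar'+b$ with $0\le b<r'$, and put $s=q'^{\,b}$. As $a\ge2$, we have
\begin{equation}\label{eq:s}
s\,q'^{\,r'}\le Q'\qquad\text{and}\qquad s\le\sqrt{Q'}.
\end{equation}
Beutelspacher~\cite{Beu} constructed a partial spread of $1+\sum_{i=1}^{a-1}q'^{\,ir'+b}$ $r'$-spaces in $V'$. Since $\lfloor\chiv(G')\rfloor=\sum_{i=0}^{a-1}q'^{\,ir'+b}$, it follows that
\begin{equation}\label{eq:clique}
\omega(G')>Q'\qquad\text{and}\qquad \chiv(G')-s<\omega(G')\le\chiv(G').
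\end{equation}

\subsection{Eigenvalues and intersecting families}

The space $L^2(\mu)$ is an orthogonal sum $E_0\oplus\dots\oplus E_r$, where $E_0$ consists of the constants and $E_0\oplus E_1$ is spanned by the indicator functions of the stars. The adjacency matrix of $G$ acts on $E_j$ as the scalar
\[
(-1)^jq^{r(r-j)+\binom j2}\genfrac{[}{]}{0pt}{}{n-r-j}{r-j}_q ;
\]
see~\cite{FW,GM}. Let $\lambda_j$ be this scalar divided by the valency. Then $\lambda_0=1$ and $|\lambda_{j+1}/\lambda_j|=(1-q^{j-r})/(q^{c-j}-1)\le q^{j-c}$, so
\begin{equation}\label{eq:eig}
|\lambda_1|\le 1/Q\qquad\text{and}\qquad|\lambda_j|\le q/Q^2\le 1/Q\quad(j\ge2).
\end{equation}
Expanding two indicator functions in these eigenspaces gives the usual spectral bound.

\begin{lemma}\label{lem:cross}
If $n\ge2r$ and $\cA,\cB$ are cross-intersecting families of $r$-spaces of $V$, then $\mu(\cA)\mu(\cB)\le Q^{-2}$.
\end{lemma}

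\begin{proof}
There are no edges between $\cA$ and $\cB$. By \eqref{eq:eig} and the Cauchy--Schwarz inequality, $0\ge\mu(\cA)\mu(\cB)-Q^{-1}\sqrt{\mu(\cA)\mu(\cB)}$.
\end{proof}

We also recall the Erd\H{o}s--Ko--Rado theorem for vector spaces.

\begin{theorem}[\cite{Hsieh,FW}, see also \cite{GM}]\label{thm:ekr}
If $n>2r$, then an intersecting family of $r$-spaces has measure at most $[r]_q/[n]_q$, and only the stars attain this bound.
\end{theorem}

Intersecting families enter our problem as follows. Given a homomorphism $\varphi\colon G\to G'$ and a point $x$ of $V'$, let
\[
\cF_x=\{U\in V(G): x\subseteq\varphi(U)\}.
\]
Skew subspaces have skew images, so $\cF_x$ is intersecting.

\section{Subfields and field reduction}

\subsection{Targets defined over a subfield}\label{sec:subfield}

\begin{theorem}\label{thm:subfield}
Suppose that $q=q'^{\,m}$ for an integer $m$. Then $G\to G'$ if and only if $\chiv(G)\le\chiv(G')$.
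\end{theorem}

\begin{proof}
Only sufficiency needs proof. If $\chiv(G)\le\chiv(G')$, then $Q<2Q'$ by \eqref{eq:window}. Both numbers are powers of $q'$, so either $Q'\ge2Q$ or $Q'=Q$. In the first case $\omega(G')>Q'>h$, and hence $G\to K_h\to G'$. In the second case $n'-r'=m(n-r)$, and \eqref{eq:chiv} gives $r'\le mr$. We then apply Lemma~\ref{lem:standard}$(ii)$ once and Lemma~\ref{lem:standard}$(i)$ exactly $mr-r'$ times.
\end{proof}

\subsection{Graphs with equal vector chromatic numbers}\label{sec:equal}

The next theorem settles the question raised in \cite[Section 4.2]{GRRSV}.

\begin{theorem}\label{thm:equal}
Let $n>2r\ge4$ and $\chiv(G)=\chiv(G')$. Then $G\to G'$ if and only if $(q,n',r')=(q'^{\,m},mn,mr)$ for some integer $m$. In that case every homomorphism has the form $U\mapsto\sigma(U)$, where $\sigma\colon V\to V'$ is an $\F_{q'}$-semilinear bijection.
\end{theorem}

\begin{proof}
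Sufficiency is Lemma~\ref{lem:standard}$(ii)$. Conversely, let $\varphi$ be a homomorphism. The $[n']_{q'}$ numbers $\mu(\cF_x)$ add up to $[r']_{q'}$, so their average is $1/\chiv(G)$. By Theorem~\ref{thm:ekr}, each $\cF_x$ is the star of some point $\pi(x)$. Thus $\varphi(U)=\pi^{-1}(U)$ for every $r$-space $U$. Each point or line of $V$ is an intersection of $r$-spaces, so its preimage under $\pi$ is a subspace of $V'$.

Let $P$ be a point. Averaging $|\pi^{-1}(U)|=[r']_{q'}$ over $U\in\St(P)$ gives
\[
|\pi^{-1}(P)|+\frac{[r]_q-1}{[n]_q-1}\bigl([n']_{q'}-|\pi^{-1}(P)|\bigr)=[r']_{q'} .
\]
Hence the subspaces $\pi^{-1}(P)$ all have the same dimension $m\ge1$. If the preimage of a line has dimension $l$, then $q'^{\,l}-1=(q+1)(q'^{\,m}-1)$. This forces $l=km$ with $k\ge2$, and
\[
q=q'^{\,m}\bigl(1+q'^{\,m}+\dots+q'^{\,(k-2)m}\bigr).
\]
The two factors are coprime and $q$ is a prime power, so $k=2$ and $q=q'^{\,m}$. Counting the points of $\varphi(U)$ and of $V'$ now gives $r'=mr$ and $n'=mn$.

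The $m$-spaces $\pi^{-1}(P)$ partition the points of $V'$. Since $k=2$, the span of any two of them is a union of members of the partition. By Segre's theorem on normal spreads~\cite{Seg,Lun}, a partition with this property and with $n'\ge 3m$ is the set of points of an $\F_{q'^m}$-structure on $V'$ extending its $\F_{q'}$-structure. For this structure, $P\mapsto\pi^{-1}(P)$ is a collineation. The fundamental theorem of projective geometry provides $\sigma$.
\end{proof}

The hypothesis $r\ge2$ is needed: both $5K_{3:1}$ and $2K_{5:1}$ are the graph $K_{31}$.

\section{Two stability lemmas}\label{sec:stab}

When $\chiv(G')>\chiv(G)$, the families $\cF_x$ need not be stars, and we need approximate statements in place of Theorem~\ref{thm:ekr}. From now on $n>2r\ge4$, except in Section~\ref{sec:final}. The constants implied by $O(\cdot)$ are absolute.

\subsection{Intersecting families are almost contained in stars}

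A star has measure about $1/Q$, and we need an error term much smaller than this. When $n-2r$ is large, the Hilton--Milner theorem of~\cite{BBC} gives a bound of this kind. The lemma below also covers $n=2r+1$. It is similar in spirit to the results of Dinur and Friedgut~\cite{DF} for sets. Its fourth moment estimate is a degree-one instance of the hypercontractivity studied by Ellis, Kindler and Lifshitz~\cite{EKL}, and we prove it directly.

\begin{lemma}\label{lem:star}
For every intersecting family $\cF$ of $r$-spaces of $V$ there is a point $P$ with $\mu(\cF\setminus\St(P))=O(q^2Q^{-9/8})$.
\end{lemma}

\begin{proof}
Let $d_P$ be the fraction of $\St(P)$ that belongs to $\cF$. Suppose first that $d_P\ge Q^{-1/2}$ for some $P$. In $V/P$, let $\cA$ consist of the $r$-spaces that contain $U/P$ for some $U\in\cF\cap\St(P)$, and let $\cB$ consist of the images of the members of $\cF\setminus\St(P)$. These families are cross-intersecting, and their densities are at least $d_P$ and $\mu(\cF\setminus\St(P))$ respectively. As $n-1\ge2r$, Lemma~\ref{lem:cross} applies in $V/P$ and gives $\mu(\cF\setminus\St(P))\le q^2Q^{-3/2}$.

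Now assume that $d_P<Q^{-1/2}$ for all $P$. We bound $\alpha=\mu(\cF)$, which is at most $1/Q$ by Lemma~\ref{lem:cross}. Let $g$ be the projection of $1_\cF$ onto $E_1$, and write
\[
g(U)=\sum_{P\subseteq U}a_P,\qquad\text{where}\quad\sum_Pa_P=0 .
\]
Taking the inner product with the indicator of $\St(P)$ gives
\[
\Bigl(1-\frac{[r]_q-1}{[n]_q-1}\Bigr)a_P=d_P-\alpha ,
\]
so $|a_P|\le2Q^{-1/2}$. Next let $\Pi$ be a hyperplane, and let $d_\Pi$ be the density of $\cF$ among the $r$-spaces of $\Pi$. Lemma~\ref{lem:cross} in $\Pi$ gives $d_\Pi\le q/Q$. An $r$-space has either $0$ or $q^{r-1}$ points outside $\Pi$, so the indicator of the event $U\subseteq\Pi$ lies in $E_0\oplus E_1$. Therefore
\[
\frac{[r]_q}{[n-1]_q}\sum_{P\subseteq\Pi}a_P=d_\Pi-\alpha .
\]
Since $[n-1]_q/[r]_q<2Q/q$, we obtain $|\sum_{P\subseteq\Pi}a_P|\le2$.

Put $a(0)=0$, and $a(v)=a_{\langle v\rangle}/(q-1)$ for nonzero $v\in V$. Fix a nontrivial additive character $\psi$ of $\F_q$, and let $\hat a(\xi)=\sum_va(v)\psi(\xi(v))$ for $\xi\in V^*$. Then $\hat a(0)=0$, and for $\xi\ne0$,
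\[
\hat a(\xi)=\frac q{q-1}\sum_{P\subseteq\ker\xi}a_P .
\]
So $\hat a$ is real, invariant under nonzero scalars, and bounded by $4$ in absolute value. Its mean is $a(0)=0$. By Parseval's identity $\sum_va(v)^2\le16$, and hence $\sum_va(v)^4\le64/Q$.

Let $L\colon V\to\F_q^c$ be a uniformly random linear map, and let
\[
Y=\sum_{v\in\ker L}a(v)=\frac1Q\sum_{u\in(\F_q^c)^*}\hat a(u\circ L).
\]
We expand $Q^4\,\E Y^4$ as a sum over quadruples $(u_1,\dots,u_4)$. There are at most $q^8Q^2$ quadruples of rank at most $2$, and each contributes at most $4^4$. A quadruple in which some $u_i$ is outside the span of the other three contributes $0$, by independence. Each of the remaining quadruples has rank $3$ and satisfies a linear relation with four nonzero coefficients. There are at most $q^3Q^3$ of these, and by scalar invariance each contributes
\[
\E_{\xi_1,\xi_2,\xi_3}\,\hat a(\xi_1)\hat a(\xi_2)\hat a(\xi_3)\hat a(\xi_1+\xi_2+\xi_3)=\sum_va(v)^4 .
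\]
Thus $\E Y^4=O(q^8Q^{-2})$. Conditioned on $L$ being surjective, $\ker L$ is a uniformly random $r$-space and $Y=g(\ker L)$. Hence $\|g\|_4=O(q^2Q^{-1/2})$, and H\"older's inequality gives
\[
\|g\|_2^2=\langle1_\cF,g\rangle\le\alpha^{3/4}\|g\|_4=O(q^2Q^{-5/4}).
\]
Finally, $\cF$ spans no edge, so by \eqref{eq:eig},
\[
\alpha^2\le\|g\|_2^2/Q+q\alpha/Q^2=O(q^2Q^{-9/4}).
\]
So $\alpha=O(qQ^{-9/8})$, and any point $P$ will do.
\end{proof}

\subsection{Sets that block almost all subspaces}\label{sec:block}

It is convenient to work with a sequence of parameter sets in which $n\to\infty$, while the other parameters, including $q$, vary freely. Since $c>n/2$, we have $Q\to\infty$ and $q=Q^{o(1)}$. We write $x\lesssim y$, or $y\gtrsim x$, if $x\le Q^{o(1)}y$. A quantity is \emph{negligible} if its absolute value is eventually at most $Q^{-\beta}$ for some fixed $\beta>0$, and $\negl$ stands for any such quantity. Multiplying a negligible quantity by a fixed power of $q$ leaves it negligible. All assertions are meant to hold far enough along the sequence.

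Bose and Burton~\cite{BB} proved that a set of points meeting every $r$-space has size at least $h$, with equality only for a $(c+1)$-space. We need a version that allows errors in both hypotheses.

\begin{lemma}\label{lem:block}
Let $\cP$ be a set of at most $(1+\negl)h$ points of $V$. Suppose that the $r$-spaces containing no point of $\cP$ have negligible measure. Then there is a $(c+1)$-space $H$ such that $|\cP\mathbin{\triangle}H|/Q$ is negligible.
\end{lemma}

\begin{proof}
Fix $\beta\in(0,1)$ such that both errors in the hypothesis are at most $Q^{-\beta}$. Put
\[
j=\lfloor\beta c/10\rfloor,\qquad J=[j+1]_q,\qquad p=q^{j-c}.
\]
Then $J\le2q^j\le2Q^{\beta/10}$, and both $1/J$ and $p$ are negligible. Choose independent uniformly random $\F_q$-linear maps $L_1\colon V\to\F_q^{c-j}$ and $L_2\colon V\to\F_{q^j}$. Let $X$ be the number of points of $\cP$ in $\ker L_1$.

We first show that $X$ is rarely less than $J$. Fix $L_1$ with $X<J$, and let $v_1,\dots,v_X$ span the points in question. Take a maximal subspace $W$ containing none of the $v_i$. Every point of $V/W$ is spanned by the image of some $v_i$, so $\dim V/W\le j$. Hence $\prod_iL_2(v_i)\ne0$ for at least one choice of $L_2$. This product is a polynomial over $\F_{q^j}$ in the $n$ coefficients of $L_2$, of degree $X\le J-1\le2(q^j-1)$. By the minimum distance of the generalized Reed--Muller codes~\cite{KLP}, a nonzero polynomial function of degree at most $2(\ell-1)$ over $\F_\ell$ is nonzero on at least a fraction $\ell^{-2}$ of its inputs. So, with probability at least $q^{-2j}$, the subspace $\ker L_1\cap\ker L_2$ contains no point of $\cP$. On the other hand, when both maps are random, a random $r$-space inside this subspace is a uniformly random $r$-space of $V$. It follows that
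\[
\Pr[X<J]\le q^{2j}Q^{-\beta}.
\]
Let $Z=X-J$ and $Z_+=\max(Z,0)$. Since $Z\ge-J$ and $J^3q^{2j}Q^{-\beta}\le8Q^{-\beta/2}$, the first three moments of $Z$ and $Z_+$ differ by negligible amounts.

We now compute these moments. Put $\nu=\E X=p|\cP|$. As $J\le ph\le J+1/(q-1)$, we have
\[
-\negl\le\E Z=\nu-J\le\frac1{q-1}+\negl .
\]
In particular $|\cP|=(1+\negl)h$, and $1/\nu$ is negligible. Each point lies in $\ker L_1$ with probability $p$. These events are independent for any two distinct points and for any three noncollinear points, while three distinct collinear points all lie in $\ker L_1$ with probability $p^2$. Write the number of ordered triples of distinct collinear points of $\cP$ as $\tau(q-1)|\cP|^2$, so that $0\le\tau<1$. Then $X$ has variance $\nu(1-p)$, and $\E(X-\nu)^3\le\nu+\tau(q-1)\nu^2$. Therefore
\[
\E Z^2\ge\nu(1-p)\qquad\text{and}\qquad\E Z^3\le\tau(q-1)\nu^2+O(\nu).
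\]
The Cauchy--Schwarz inequality $(\E Z_+^2)^2\le\E Z_+\cdot\E Z_+^3$ now gives
\[
\nu^2\le(1+\negl)\bigl(\tau\nu^2+O(\nu)\bigr).
\]
Hence $\eta=\sqrt{1-\tau}$ is negligible.

The last step is a standard argument going back to Fournier~\cite{Fou}. Let $B$ be the set of nonzero vectors that span a point of $\cP$. At least $\tau|B|^2$ pairs $(v,w)\in B^2$ have $v+w\in B$. The function $d(v)=|B\setminus(B+v)|/|B|$ is subadditive and invariant under nonzero scalars, and its average over $B$ is at most $\eta^2$. So $B_0=\{v\in B:d(v)\le\eta\}$ has at least $(1-\eta)|B|$ elements. Let $H=\{v\in V:d(v)\le1/2\}$. If $v\in H$, then $B_0$ meets $B_0+v$, so in fact $d(v)\le2\eta$. This shows that $H$ is a subspace. It contains $B_0$, and the identity $\sum_v|B\cap(B+v)|=|B|^2$ shows that it has at most $|B|/(1-2\eta)$ vectors. Since $|B|=(1+\negl)q^{c+1}$, we conclude that $\dim H=c+1$, and the lemma follows.
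\end{proof}

\section{Homomorphisms for arbitrary pairs of fields}\label{sec:main}

\subsection{The map on points}

In Sections 5.1--5.3 we consider a sequence of homomorphisms $\varphi\colon G\to G'$ with
\begin{equation}\label{eq:assume}
n>2r\ge4,\qquad n\to\infty,\qquad\omega(G')<h ,
\end{equation}
and we use the conventions of Section~\ref{sec:block}. Our aim is to show that $\F_{q'}$ embeds in $\F_q$ for infinitely many terms of the sequence.

Let $R=[r']_{q'}$ be the number of points in a vertex of $G'$. From \eqref{eq:window}, \eqref{eq:s}, \eqref{eq:clique} and $\chiv(G)\le\chiv(G')$ we get
\begin{equation}\label{eq:sizes}
Q/2<Q'<2Q,\qquad s<\sqrt{2Q},\qquad[n']_{q'}<(h+s)R\le3QR .
\end{equation}
For each point $x$ of $V'$, let $\pi(x)$ be a point given by Lemma~\ref{lem:star} for the family $\cF_x$. The sets $S_P=\pi^{-1}(P)$ partition the points of $V'$.

Choose a uniformly random $r$-space $U$, and then two independent uniformly random points $x,y$ of $\varphi(U)$. By Lemma~\ref{lem:star} and \eqref{eq:sizes},
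\begin{equation}\label{eq:inside}
\Pr[\pi(x)\not\subseteq U]=\frac1R\sum_{z}\mu\bigl(\cF_z\setminus\St(\pi(z))\bigr)=O(q^2Q^{-1/8})=\negl ,
\end{equation}
where $z$ runs over the points of $V'$. Define
\[
\delta=\Pr[\pi(x)\ne\pi(y)].
\]
Either $\delta$ is negligible, or $\delta\gtrsim1$ along a subsequence. We treat the two possibilities in turn.

\subsection{Finding a partial spread}

Given a $(c+1)$-space $H$ of $V$ and a point $P$ of $H$, let $\cE_P$ be the family of $r$-spaces $U$ with $U\cap H=P$. Its members correspond to the complements of $H/P$ in $V/P$, so
\begin{equation}\label{eq:EP}
\mu(\cE_P)\ge\tfrac14\mu(\St(P))\ge\frac1{8Q}.
\end{equation}

\begin{lemma}\label{lem:mix}
Let $P,P'$ be distinct points of $H$. If $\cA\subseteq\cE_P$ and $\cA'\subseteq\cE_{P'}$ are cross-intersecting, then
\[
\frac{|\cA|}{|\cE_P|}\cdot\frac{|\cA'|}{|\cE_{P'}|}\le\lambda^2,\qquad\text{where }\lambda=\frac{4q}Q .
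\]
\end{lemma}

\begin{proof}
Project to $V/(P+P')$. The image of a uniformly random member of $\cE_P$, or of $\cE_{P'}$, is a uniformly random complement of $H/(P+P')$. These complements make up more than a quarter of all $(r-1)$-spaces. A nonzero vector common to a member of $\cA$ and a member of $\cA'$ lies outside $H$, so the projected families are cross-intersecting. Now apply Lemma~\ref{lem:cross} to $qK_{n-2:r-1}$.
\end{proof}

\begin{lemma}\label{lem:spread}
Under the assumptions \eqref{eq:assume}, $\delta$ is not negligible.
\end{lemma}

\begin{proof}
Suppose that $\delta$ is negligible. We construct a clique of size $h$ in $G'$, contrary to \eqref{eq:assume}.

Given $U$, the probability that $\pi(x)=\pi(y)\subseteq U$ is at most the largest of the numbers $|\varphi(U)\cap S_P|/R$ with $P\subseteq U$. By \eqref{eq:inside} and Markov's inequality, there is therefore a negligible $\eta>0$ such that all but a fraction $\eta$ of the $r$-spaces $U$ contain a point $P(U)$ with
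\[
|\varphi(U)\cap S_{P(U)}|\ge(1-\eta)R .
\]
Call such $U$ \emph{typical}, and let $\cP=\{P:|S_P|\ge(1-\eta)R\}$. Every typical $U$ contains a point of $\cP$, and $|\cP|\le(h+s)/(1-\eta)$ by \eqref{eq:sizes}. Lemma~\ref{lem:block} gives a $(c+1)$-space $H$ with $|\cP\mathbin{\triangle}H|/Q$ negligible.

Call a point $P$ of $H$ \emph{settled} if $\varphi$ sends at least half of $\cE_P$ to a single vertex $W_P$ of $G'$. Let $M$ be the set of unsettled points of $H$. We shall use the fact that two distinct $r'$-spaces share fewer than $R/2$ points.

\medskip
\emph{Step 1: $|M|/Q$ is negligible.}
The nonnegative numbers $|S_P|-(1-\eta)R$, for $P\in\cP$, add up to at most
\[
(h+s)R-(1-\eta)R|\cP|=\negl\cdot QR .
\]
So $|S_P|\le1.1R$ for all but a negligible fraction of the points $P$ of $H$. Moreover, the $r$-spaces that are not typical, or that contain a point of $\cP\setminus H$, have negligible measure. By \eqref{eq:EP}, they make up at most half of $\cE_P$ for all but a negligible fraction of the points $P$ of $H$.

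Let $P$ have both properties. Then at least half of the members $U$ of $\cE_P$ satisfy $P(U)=P$. The images of any two of these share at least $(2-2\eta-1.1)R>R/2$ points, and so they coincide. Hence $P$ is settled.

\medskip
\emph{Step 2: $|M|\le7s$.}
Subspaces with intersecting images must themselves intersect. Since $\lambda^2<1/4$, Lemma~\ref{lem:mix} shows that the spaces $W_P$ are pairwise skew. Let $\Omega$ be the set of points of $V'$ lying in none of them. By \eqref{eq:sizes},
\begin{equation}\label{eq:omega}
|\Omega|\le(|M|+s)R .
\end{equation}
If $P\in M$ and $P'$ is settled, then by Lemma~\ref{lem:mix} at most a fraction $2\lambda^2$ of the members of $\cE_P$ have an image that meets $W_{P'}$. As $2h\lambda^2\le1/4$, at least three quarters of the members $U$ of $\cE_P$ have all points of $\varphi(U)$ in $\Omega$. Independently for each $P\in M$, choose $U_P$ uniformly among these members, and put
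\[
p_{z,P}=\Pr[z\subseteq\varphi(U_P)]\qquad(z\in\Omega).
\]
Applying Lemma~\ref{lem:mix} to $\cF_z\cap\cE_P$ and $\cF_z\cap\cE_{P'}$ gives
\begin{equation}\label{eq:pp}
p_{z,P}\,p_{z,P'}\le4\lambda^2\qquad(P\ne P').
\end{equation}

Clearly $\sum_zp_{z,P}=R$. Since $P$ is unsettled, $\varphi(U_P)$ takes no value with probability more than $2/3$, so two independent copies of it differ with probability at least $1/3$. The expected number of points they share is therefore
\[
\sum_zp_{z,P}^2\le\tfrac23R+\tfrac13\cdot\tfrac R2=\tfrac56R .
\]
On the other hand, for a fixed $z$, \eqref{eq:pp} shows that all but one of the numbers $p_{z,P}$ are at most $2\lambda$. Using $2t-t^2\le1$ for the remaining one, we obtain
\[
\tfrac76R|M|\le\sum_{z\in\Omega}\sum_{P\in M}\bigl(2p_{z,P}-p_{z,P}^2\bigr)\le(1+4\lambda|M|)\,|\Omega| .
\]
By Step 1, $\lambda|M|$ is negligible. Together with \eqref{eq:omega} this gives $|M|\le7s$.

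\medskip
\emph{Step 3: completing the clique.}
For distinct $P,P'\in M$, consider the event that $\varphi(U_P)$ meets $\varphi(U_{P'})$. By \eqref{eq:omega} and \eqref{eq:pp}, its probability is at most $4\lambda^2|\Omega|\le32sR\lambda^2$. Each such event is mutually independent of all but at most $14s$ of the others. By \eqref{eq:s} we have $s^2R\le Q'^{\,3/2}$, so
\[
14s\cdot32sR\lambda^2=O(q^2Q^{-1/2})<1/4 .
\]
By the Lov\'asz local lemma~\cite{EL}, the $U_P$ can be chosen so that none of these events occurs. The spaces $\varphi(U_P)$ for $P\in M$ and the spaces $W_P$ for settled $P$ then form a clique of size $h$.
\end{proof}

\subsection{Finding an embedding of fields}

For a subset $Z$ of an abelian group, $kZ$ denotes the $k$-fold sumset. We use the Balog--Szemer\'edi--Gowers theorem combined with the Pl\"unnecke--Ruzsa inequality, in the following form.

\begin{theorem}[{see \cite[Sections 2.5, 6.4 and 6.5]{TV}}]\label{thm:bsg}
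There is an absolute constant $C$ with the following property. Let $X,Y$ be subsets of an abelian group, each of size at most $N$, and let $D\ge2$. Suppose that $E\subseteq X\times Y$ has at least $N^2/D$ elements, and that the sums $x+y$ with $(x,y)\in E$ take at most $N$ values. Then there is $X'\subseteq X$ with $|X'|\ge D^{-C}N$ and $|k(X'-X')|\le D^{Ck}N$ for all $k\ge1$.
\end{theorem}

The covering argument in the next proof is of a kind familiar from sum-product theory~\cite{BKT}.

\begin{lemma}\label{lem:field}
Under the assumptions \eqref{eq:assume}, if $\delta\gtrsim1$, then $\F_{q'}$ embeds in $\F_q$ for all but finitely many terms of the sequence.
\end{lemma}

\begin{proof}
Since $\delta>0$, we have $r'\ge2$. Let $N=q'^{\,r'}Q'$ be the number of vectors in $V'$, and write $\pi(v)=\pi(\langle v\rangle)$ for nonzero $v\in V'$. Call a point $P$ of $V$ \emph{small} if $|S_P|\le12R/\delta$. A small point is the image of at most $12q'^{\,r'}/\delta\lesssim N/Q$ vectors. By \eqref{eq:sizes}, at most $\delta Q/4$ points are not small, so a random $r$-space contains one of them with probability at most $\delta/4$.

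\medskip
\emph{Step 1: many lines are mapped injectively into lines.}
Fix a set $T\subseteq\F_{q'}$ with $0\in T$ and $|T|=\min(q',q+1)$. To a linearly independent pair $(v,w)$ in $V'$ we associate the list of vectors
\[
w,\qquad v+tw\quad(t\in T).
\]
By the \emph{images} of the pair we mean the images under $\pi$ of these $|T|+1\le q+2$ vectors. Call the pair \emph{good} if its images are small, distinct and collinear.

Choose $U$ uniformly at random, and then a uniformly random linearly independent pair $(v,w)$ in $\varphi(U)$. Each vector in the list spans a uniformly random point of $\varphi(U)$, and $\Pr[\pi(v)\ne\pi(w)]\ge\delta$. By \eqref{eq:inside}, with probability at least $\delta/2$ the images all lie in $U$, are all small, and are not all equal.

An $r'$-space contains at least $q'^{\,2r'}/3$ linearly independent pairs. So if the images of a fixed pair span an $i$-space, the probability that this pair is chosen and that $U$ contains its images is at most
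\[
3q'^{\,-2r'}Q^{-i}\le12\,Q^{2-i}N^{-2}.
\]
The pairs with $i\ge3$ thus contribute at most $12/Q$ in total. Hence there are $\gtrsim N^2$ pairs whose images are small and span a line. Any two entries of the list determine the pair, so only $\lesssim(q+2)^2N\cdot N/Q$ of these pairs have a repeated image. We conclude that there are $\gtrsim N^2$ good pairs. A line of $V$ has only $q+1$ points, so $|T|\le q$, and therefore $T=\F_{q'}$.

\medskip
\emph{Step 2: an approximate subgroup.}
The ring $\F_{q'}\times\F_q$ acts coordinatewise on the abelian group $V'\times V$. Let
\[
A=\{(v,z)\in V'\times V: v\ne0,\ \pi(v)\text{ is small},\ z\text{ spans }\pi(v)\}.
\]
In $A$, each first coordinate occurs at most $q$ times, and each second coordinate occurs $\lesssim N/Q$ times. In particular $|A|\le qN$. Say that $(a,b)\in A^2$ is good if its pair of first coordinates is good. By the definition of a good pair,
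\begin{equation}\label{eq:kappa}
\begin{gathered}
\text{if $(a,b)$ is good and $t\in\F_{q'}^*$,}\\
\text{then $a+(t,\kappa)b\in A$ for some $\kappa\in\F_q^*$.}
\end{gathered}
\end{equation}
Take $t=1$, and note that $(1,\kappa)b$ belongs to $A$ and has the same first coordinate as $b$. It follows that the set $E$ of good pairs $(a,b)$ with $a+b\in A$ has size $\gtrsim N^2$.

Let $A_0$ be the set of $a\in A$ that are the first entry of at least $|E|/(2|A|)$ pairs in $E$. These pairs make up at least half of $E$. Theorem~\ref{thm:bsg}, applied to $A_0$ and $A$ with $qN$ in place of $N$, gives a set $A_1\subseteq A_0$ such that, with $Z=A_1-A_1$,
\[
|A_1|\gtrsim N\qquad\text{and}\qquad|kZ|\lesssim N\quad\text{for each fixed }k .
\]
By the choice of $A_0$, we also have $|E\cap(A_1\times A)|\gtrsim N^2$.

\medskip
\emph{Step 3: the action of scalars.}
All estimates from now on are uniform in the elements of $\F_{q'}$ involved. Write $X\prec Y$ if $X$ can be covered by $\lesssim1$ translates of $Y$.

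Let $t\in\F_{q'}^*$. By the pigeonhole principle, a single value $\kappa(t)\in\F_q^*$ works in \eqref{eq:kappa} for at least a fraction $1/q$ of the pairs in $E\cap(A_1\times A)$. Put $\theta_t=(t,\kappa(t))$. Then there are a number $D\lesssim1$, independent of $t$, and a set $B_t\subseteq A$ with $|B_t|\ge N/D$, such that for each $b\in B_t$ at least $N/D$ elements $a\in A_1$ satisfy both $a+b\in A$ and $a+\theta_tb\in A$. Hence $B_t$ and $\theta_tB_t$ are contained in
\[
Y=\{y\in V'\times V:|(A_1+y)\cap A|\ge N/D\}.
\]
A maximal family of pairwise disjoint translates $A_1+y$ with $y\in Y$ has at most $qD$ members, and so $Y\prec Z$.

In particular $|A_1+B_t|\lesssim|2Z|\lesssim|B_t|$. Taking a maximal family of pairwise disjoint translates $a+B_t$ with $a\in A_1$, we find that $A_1\prec B_t-B_t$. Applying $\theta_t$ gives $\theta_tA_1\prec Y-Y\prec2Z$, and therefore
\begin{equation}\label{eq:theta}
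\theta_tZ\prec4Z .
\end{equation}
Put $\kappa(0)=0$ and $\theta_0=(0,0)$, so that \eqref{eq:theta} holds for all $t\in\F_{q'}$.

\medskip
\emph{Step 4: $\kappa$ is a homomorphism of rings.}
Let $t,u\in\F_{q'}$, and let $\theta$ be one of
\[
\theta_t+\theta_u-\theta_{t+u},\qquad\theta_t\theta_u-\theta_{tu}.
\]
By \eqref{eq:theta} we have $\theta Z\prec20Z$, so $|A_1+\theta A_1|\lesssim|21Z|\lesssim N$. Now $\theta=(0,\gamma)$ for some $\gamma\in\F_q$. The set $A_1$ has $\gtrsim N$ distinct first coordinates and $\gtrsim Q$ distinct second coordinates. If $\gamma\ne0$, then $\theta A_1$ is a subset of $\{0\}\times V$ of size $\gtrsim Q$, and so $|A_1+\theta A_1|\gtrsim NQ$. This is a contradiction, so $\gamma=0$.

Thus $\kappa\colon\F_{q'}\to\F_q$ is additive and multiplicative, and it vanishes only at $0$. It is the required embedding.
\end{proof}

\subsection{The classification}\label{sec:final}

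\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ with the following property. Let $q,q'$ be prime powers, and let $G=qK_{n:r}$ and $G'=q'K_{n':r'}$, where $n>2r$, $n'\ge2r'$ and $n\ge n_0$.
\begin{itemize}
\item[$(i)$] If $q$ is a power of $q'$, then $G\to G'$ if and only if $\chiv(G)\le\chiv(G')$.
\item[$(ii)$] If $q$ is not a power of $q'$, then $G\to G'$ if and only if $\omega(G')\ge[n-r+1]_q$.
\end{itemize}
\end{theorem}

\begin{proof}
Part $(i)$ is Theorem~\ref{thm:subfield}. In $(ii)$, sufficiency follows from Lemma~\ref{lem:standard}$(iii)$. Necessity is clear for $r=1$, since then $G=K_h$. So if no $n_0$ worked, there would be a sequence of homomorphisms satisfying \eqref{eq:assume} in which $q$ is never a power of $q'$. By Lemma~\ref{lem:spread}, we have $\delta\gtrsim1$ along a subsequence. This contradicts Lemma~\ref{lem:field}.
\end{proof}

The maximum size of a partial spread is not known in general, and the case $r=1$ shows that any complete criterion has to involve it. By \eqref{eq:clique}, however, the parameters alone decide the condition in $(ii)$ unless $h\le\chiv(G')<h+\sqrt{Q'}$. For fields of the same characteristic they always decide it.

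\begin{corollary}\label{cor:samechar}
In the setting of Theorem~\ref{thm:main}, suppose that $q$ and $q'$ are powers of the same prime. Then $G\to G'$ if and only if one of the following holds:
\begin{itemize}
\item[$(a)$] $q'^{\,n'-r'}>q^{n-r}$;
\item[$(b)$] $q'^{\,n'-r'}=q^{n-r}$ and $q'^{\,r'}<q$;
\item[$(c)$] $q'^{\,n'-r'}=q^{n-r}$, $q$ is a power of $q'$, and $q'^{\,r'}\le q^r$.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose that $G\to G'$. Then $Q<2Q'$ by \eqref{eq:window}, so $Q\le Q'$, and we may assume that $Q=Q'$. If $q$ is a power of $q'$, then \eqref{eq:chiv} gives $(c)$. Otherwise $h\le\omega(G')\le\chiv(G')$ by Theorem~\ref{thm:main}, which gives $(b)$.

Conversely, $(c)$ is covered by Theorem~\ref{thm:subfield}. In case $(a)$ we have $\omega(G')>Q'\ge2Q>h$. In case $(b)$ we have $q'^{\,r'}\le q/2$, so
\[
\chiv(G')-h\ge\frac{Q-1}{q-1}>q>s ,
\]
and $\omega(G')>h$ by \eqref{eq:clique}. In both cases $G\to K_h\to G'$.
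\end{proof}

As an example, take $G=8K_{2t+2:2}$ and $G'=4K_{3t+2:2}$ with $t\ge2$. The clique number, the vector chromatic number and the chromatic number of $G'$ all exceed those of $G$; for the chromatic numbers see~\cite{CGR}. Nevertheless, Corollary~\ref{cor:samechar} shows that for large $t$ there is no homomorphism from $G$ to $G'$.

\end{document}
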